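# Certifying many-body quantum fluctuations in Tb₂Ti₂O₇ and quantum spin ice from the neutron spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-liquid state of Tb₂Ti₂O₇ has been attributed to quantum many-body fluctuations because its neutron spectrum is inelastic and depends on wave vector. We replace this inference with an exact criterion. In an unentangled state, the energy asymmetry of a powder spectrum at one wave vector cannot exceed the integrated intensity at any other. The test needs no Hamiltonian, temperature or absolute intensity. Conversely, any finite set of thermal scans that passes it can be imitated by an unentangled oscillator model. For Ising pyrochlores we also bound the size of entangled clusters of arbitrary shape. The ice rule and a photon spectrum force a size of at least order $1/[T\ln(1/T)]$, whereas the usual Fisher-information bound stays finite. For Tb₂Ti₂O₇, the published line shape fixes one side of the test.

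## 1. Introduction

Geometric frustration can prevent magnetic order far below the interaction scale, and the rare-earth pyrochlores offer many examples [1]. When quantum tunnelling connects the "2-in, 2-out" states of spin ice, theory predicts a spin liquid with an emergent photon [2,3]. What separates such a liquid from a classical paramagnet is entanglement, which scattering does not measure directly.

Tb₂Ti₂O₇ remains dynamic down to 50 mK [4]. Explanations have included a quantum spin ice built from tetrahedron singlets [5] and a single-ion splitting of the ground doublet [6]. Takatsu *et al.* [7] found that below 0.4 K the powder spectrum changes from quasielastic scattering to a double-peaked continuum. They took its wave-vector dependence to suggest a many-body origin. Later experiments revealed pinch points [8] and a neighbouring quadrupolar phase [9].

The standard spectroscopic test of entanglement compares the quantum Fisher information (QFI), in absolute units, with a fixed threshold [10–12]. Calculations for quantum spin ice certify clusters of three spins in this way [13]. Recent refinements use momentum averages of the QFI [14] or static structure factors of all three spin components [15]. The latter are unavailable for a non-Kramers doublet, which has only one magnetic component. Closest to our aim, Yan *et al.* [16] used a global conservation law in spin chains to certify a cluster size that grows as $q^{-1/3}$ at small wave vector $q$. That bound assumes clusters of consecutive sites.

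In this work we determine exactly when a set of constant-$Q$ scans implies entanglement. We then use the local conservation law of spin ice to obtain a cluster size that is almost linear in $1/T$, in three dimensions and with no assumption on cluster shape. The results are theoretical. We report no new data, and we do not claim to have shown that Tb₂Ti₂O₇ itself is entangled.

## 2. Method

Consider $N$ identical magnetic ions with moments $\mathbf m_i$, in a state $\rho$ that commutes with the Hamiltonian. We set $k_{\rm B}=1$. Let $|n\rangle$ be common eigenstates, with energies $E_n$ and populations $p_n$. The spectrum of a Hermitian operator $O$ is

$$S[O](E)=\sum_{m,n}p_m|\langle n|O|m\rangle|^2\,\delta(E-E_n+E_m).$$

After division by the squared form factor, a magnetic neutron spectrum has the form $S=N^{-1}\sum_\nu S[O_\nu]$. Here $O_\nu=\sum_{i\alpha}k^\nu_{i\alpha}m_i^\alpha$, and $K=\sum_\nu k^\nu (k^\nu)^{\mathsf T}$ is a real positive semidefinite kernel. For a powder,

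$$K_{i\alpha,j\beta}(Q)=\big\langle\cos(\mathbf q\cdot\mathbf r_{ij})\,(\delta_{\alpha\beta}-\hat q_\alpha\hat q_\beta)\big\rangle_{|\mathbf q|=Q}.\tag{1}$$

For a single crystal, the average is over $\pm\mathbf Q$ only.

From each spectrum we extract the integrated intensity $I=\int S\,dE$ and the asymmetry

$$A=\sup_g\int(2g-g^2)S\,dE=\int_0^\infty\frac{[S(E)-S(-E)]^2}{S(E)+S(-E)}\,dE.\tag{2}$$

The supremum is over bounded odd functions $g(E)$, and the second form follows by maximizing at each $E>0$. In equilibrium $A=\int\tanh^2(E/2T)\,S\,dE$, which is one quarter of the QFI density [11].

A state is *$k$-producible* if it is a mixture of states $\rho_\lambda$, each a product over clusters of at most $k$ ions. The clusters may have any shape, may depend on $\lambda$, and may include nuclear or lattice degrees of freedom. The least such $k$ is the *entanglement depth*, and a state with $k=1$ is *separable*.

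For any decomposition of $\rho$, let $V$ be the symmetrized covariance matrix of the $m_i^\alpha$ in $\rho_\lambda$, averaged over $\lambda$. The following lemma is a form of the known convexity of the QFI and concavity of the variance [17–19].

**Lemma.** For every kernel and every decomposition,

$$A\le N^{-1}\operatorname{Tr}(KV)\le I.\tag{3}$$

*Proof.* The upper bound holds because a variance is at most the second moment. For the lower bound, define the Hermitian operator

$$B=i\sum_{m,n}g(E_n-E_m)\,|n\rangle\langle n|O|m\rangle\langle m|.$$

In the state $\rho$ we have $\langle B^2\rangle=\int g^2S[O]\,dE$ and $\operatorname{Im}\langle OB\rangle=\int gS[O]\,dE$. With $X=O-\langle O\rangle_\lambda+iB$, the inequality $\langle X^\dagger X\rangle_\lambda\ge0$ reads

$$\operatorname{Var}_\lambda O\ge 2\operatorname{Im}\langle OB\rangle_\lambda-\langle B^2\rangle_\lambda .$$

Average over $\lambda$, sum over $O=O_\nu$, and take the supremum over $g$. ∎

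## 3. Results and discussion

We begin with powder data.

**Theorem 1.** If $\rho$ is separable, then

$$\sup_Q A(Q)\le\inf_Q I(Q).\tag{4}$$

*Proof.* In a separable decomposition, $V$ vanishes between different ions. The on-site block of (1) is $\tfrac23\delta_{\alpha\beta}$. The middle term of (3) therefore equals $2\operatorname{Tr}V/3N$ at every $Q$. ∎

Theorem 1 is a scattering version of criteria that compare the QFI with variances [17,18]. An overall intensity scale cancels from it.

Finite resolution cannot produce a false violation. If $R(E)$ is an even, normalized resolution function, then $g*R$ is odd and $g^2*R\ge(g*R)^2$. By (2), convolution with $R$ can only lower $A$, and it leaves $I$ unchanged. An even background lowers $A$ and raises $I$. The intensity $I$ must, however, include the magnetic weight at all energies.

The next result shows that (4) is the whole content of a finite set of scans.

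**Theorem 2.** Fix $T>0$ and distinct $Q_1,\dots,Q_n>0$. Let $S_1,\dots,S_n$ be nonzero spectra, each consisting of finitely many lines at $E\ne0$ and obeying detailed balance at $T$. Suppose that

$$\max_a A[S_a]\le\min_a I[S_a].$$

Then for every $\varepsilon>0$ there is a harmonic model on a finite pyrochlore lattice whose Gibbs state at $T$ is separable and whose powder spectra satisfy

$$\int|S(Q_a,E)-S_a(E)|\,dE<\varepsilon\qquad\text{for all }a.$$

Its moments are $\mathbf m_i=\mathbf e_ix_i$, where $\mathbf e_i$ is the local $\langle111\rangle$ axis and $x_i$ is an oscillator coordinate. Further oscillators act as an environment.

*Proof.* Choose $v$ between the maximum and the minimum.

(i) *One scan.* By detailed balance, $S_a$ is the thermal spectrum of $y_a=\sum_\mu\sqrt{\alpha_\mu}\,\xi_\mu$, with weights $\alpha_\mu>0$. Here $\xi_\mu=b_\mu+b_\mu^\dagger$ belongs to an oscillator of frequency $\omega_\mu$. With $t_\mu=\coth(\omega_\mu/2T)$,

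$$A[S_a]=\sum_\mu\alpha_\mu t_\mu^{-1},\qquad I[S_a]=\sum_\mu\alpha_\mu t_\mu.$$

Hence $\sum_\mu\alpha_\mu t_\mu^{\theta}=v$ for some $\theta\in[-1,1]$.

A thermal oscillator has variance $t_\mu$ in both quadratures. It is therefore a Gaussian mixture of displaced copies of the pure squeezed state with variances $t_\mu^{\theta}$ and $t_\mu^{-\theta}$, as in the standard analysis of Gaussian separability [20]. In the coordinates $z_\mu=t_\mu^{-\theta/2}\xi_\mu$, the squeezed wave function is proportional to $\exp(-\sum_\mu z_\mu^2/4)$. In the same coordinates, $y_a$ is a linear form of length $\sqrt v$.

(ii) *A separable lattice state.* Take $N$ independent copies $y_{a,j}$ for each $a$. Let $P_a$ be real positive semidefinite $N\times N$ matrices with $\sum_aP_a=1$, and put

$$x_i=\sqrt{3/2}\,\sum_{a,j}(P_a^{1/2})_{ij}\,y_{a,j}.$$

The $x_i$ are mutually orthogonal linear forms in the $z$ coordinates. Complete them to an orthogonal coordinate system, and let these coordinates define the tensor factors.

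The isotropic Gaussian wave function is a product in the new coordinates, and every displacement is a product of one-oscillator unitaries. The Gibbs state is thus separable. Its powder spectra are

$$S(Q_{a'},E)=\sum_aM_{a'a}S_a(E),\qquad M_{a'a}=\frac{3}{2N}\sum_{ij}(P_a)_{ij}\;\mathbf e_i\cdot K_{ij}(Q_{a'})\,\mathbf e_j .$$

The matrix $M$ has nonnegative entries and unit row sums. It remains to make its diagonal entries close to one.

(iii) *Choice of $P_a$.* Fold the uniform measures on the spheres $|\mathbf q|=Q_a$ into the Brillouin zone. The folded measures are mutually singular, because spheres of different radii meet in sets of zero area. So there are continuous, even, zone-periodic functions $h_a\ge0$ with $\sum_ah_a=1$, such that the mean of $h_a$ over sphere $a$ is arbitrarily close to one.

For sites on the same sublattice, let $(P_a)_{ij}$ be the Fourier coefficient of $h_a$ at $\mathbf r_{ij}$. Set it to zero otherwise. These matrices have the required properties.

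The four local axes obey $\sum[1-(\mathbf e\cdot\hat{\mathbf q})^2]=8/3$. For a sample of $L^3$ primitive cells, $M_{a'a}$ is therefore the average over sphere $a'$ of the $L$th Fejér mean of $h_a$. These means converge uniformly to $h_a$, which completes the proof. ∎

An elastic line is the limit of a pair of lines at small $\pm E$. The model may have long-range couplings. Thus (4) is optimal among tests that assume nothing about the Hamiltonian or the local Hilbert space.

This qualifies the argument of [7]. Since $A\le I$, any family of line shapes passes (4) once the shapes are scaled to equal area. A double peak, a continuum and a $Q$-dependent shape therefore do not, by themselves, imply entanglement. The integrated intensity must vary with $Q$ by more than its thermal part, $I-A$.

We now ask how many ions are entangled. Take Ising moments $\mathbf m_i=\mathbf e_i\sigma_i$, with $\sigma_i=\pm1$, on a finite piece of the pyrochlore lattice. We use three kinds of data:

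- $\varphi$ is the asymmetry (2) of the local spectrum $N^{-1}\sum_iS[\sigma_i]$, whose total weight is one.
- $c=(3N)^{-1}\sum_{\langle ij\rangle}\langle\sigma_i\sigma_j\rangle$ is the nearest-neighbour correlation. It tends to $-1/3$ in a large sample that obeys the ice rule.
- $A(l)$ and $I(l)$ refer to the single-crystal spectrum at $\mathbf Q=(0,0,2\pi l/a_0)$, where $a_0$ is the cubic lattice constant and $0<l\le1$.

We write $s(l)=\sin(\pi l/2)$.

**Theorem 3.** Let $\rho$ be $k$-producible.

(a) If $k\le5$, then

$$\varphi\le k\,(1+3c).\tag{5}$$

(b) If $k\ge2$, then for every $l$,

$$A(l)\le\frac k2\,s(l)^2\int_{2/k}^1\frac{I(l')}{s(l')^2}\,dl'+\frac23k^2(1+3c).\tag{6}$$

*Proof.* The $\sigma_i$ commute, so in each $\rho_\lambda$ they have a joint distribution that factorizes over clusters. The covariance of one cluster is $\tfrac12\mathbb E[uu^{\mathsf T}]$, where $u$ is the difference of two independent samples of that cluster. The averaged covariance matrix of the $\sigma_i$ is therefore

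$$V=\sum_uw_u\,uu^{\mathsf T},\qquad w_u\ge0,\tag{7}$$

where each $u$ has entries $0,\pm2$ and at most $k$ nonzero entries.

Regard the sites as bonds of the diamond lattice, whose vertices are the tetrahedra $t$. Regard $u_i$ as a flow along $\mathbf e_i$, which points from an up to a down tetrahedron. Call $u$ *closed* if $\sum_{i\in t}u_i=0$ for every $t$, and *open* otherwise.

These sums are even integers, and their totals over up and down tetrahedra are equal. An open flow therefore has at least two nonzero sums. Applying the upper bound of (3) to $L_t=\sum_{i\in t}\sigma_i$ gives

$$8\sum_{u\ \rm open}w_u\le\sum_t\langle L_t^2\rangle=2N(1+3c).\tag{8}$$

(a) A nonzero closed flow contains a cycle, and the shortest cycle of the diamond lattice has six bonds. For $k\le5$, every nonzero term of (7) is thus open. By (3) and (8),

$$N\varphi\le\operatorname{Tr}V\le4k\sum_{u\ \rm open}w_u\le kN(1+3c).$$

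(b) Along $(00l)$, the middle term of (3) is

$$V(l)=\frac1N\sum_uw_u\Big|\sum_i\mathbf e_i^\perp u_i\,e^{iQz_i}\Big|^2,$$

where $\mathbf e_i^\perp$ is the part of $\mathbf e_i$ perpendicular to $[001]$. Since $|\mathbf e_i^\perp|^2=2/3$, the squared modulus is at most $8k^2/3$. By (8), the open flows contribute at most $\tfrac23k^2(1+3c)$.

It remains to bound the closed part, $V_{\rm cl}(l)$. The sites lie in $(001)$ layers spaced by $a_0/4$. In successive layers, $\mathbf e_i^\perp$ is alternately parallel to $[110]$ and to $[1\bar10]$. Label the two families of layers by $\pm$, and number the layers of each family by $m$. Let $f_\pm(m)$ be the sum of $u_i\mathbf e_i^\perp$ over a layer, measured along that family's direction. The two directions are orthogonal, so the squared modulus above equals

$$\sum_\pm|\hat f_\pm(l)|^2,\qquad \hat f(l)=\sum_mf(m)\,e^{i\pi lm}.$$

Consider a connected component of a closed flow, with $\ell$ bonds. It is itself closed, so $\sum_iu_i\mathbf e_i=0$ on it, and its contribution to each $f_\pm$ sums to zero.

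Its net flow through any layer vanishes, so it has at least two bonds in each layer that it meets. It thus occupies $h\le\ell/2$ consecutive layers, of which at most $(h+1)/2$ belong to one family. Its contribution to the partial sums

$$F_\pm(m)=\sum_{m'\le m}f_\pm(m')$$

is therefore nonzero for at most $(h-1)/2<\ell/4$ values of $m$. Adding the components, each $F_\pm$ has fewer than $k/4$ nonzero entries. This holds however far apart the components lie.

The Cauchy–Schwarz inequality and Parseval's identity now give

$$|\hat F_\pm(l)|^2\le\frac k4\int_0^1|\hat F_\pm(l')|^2\,dl'.$$

Also $|\hat f_\pm|^2=4s^2|\hat F_\pm|^2$. Summing over closed flows, the continuous function $G=V_{\rm cl}/s^2$ obeys

$$\max G\le\frac k4\int_0^1G\,dl'\le\frac12\max G+\frac k4\int_{2/k}^1G\,dl'.$$

By (3), $G\le I/s^2$. Hence $\max G\le\frac k2\int_{2/k}^1 I/s^2\,dl'$. Adding the open part and using $A(l)\le V(l)$ proves (6). ∎

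Part (a) says that the depth is at least $\min\{6,\varphi/(1+3c)\}$. When the ice rule is nearly exact, even a weak quantum signal certifies six-spin entanglement. This agrees with the loop structure of entanglement found numerically in other spin liquids [21].

Part (b) goes beyond any fixed depth. In the harmonic theory of quantum spin ice [3], the $(00l)$ spectrum is a photon line of energy $\omega_0s$ and zero-point weight $\kappa s$. With $b=\omega_0/2T$, this gives

$$A=\kappa s\tanh(bs),\qquad I=\kappa s\coth(bs).\tag{9}$$

We take (9) as an input, to be supplied by that theory or by measurement. It is needed only up to constant factors.

**Corollary.** Consider $k$-producible states with $N\to\infty$ and $c\to-1/3$. Suppose $A(l)$ and $I(l)$ converge pointwise and boundedly to functions that satisfy

$$A\ge r\kappa s\tanh(bs),\qquad I\le\kappa s\coth(bs),$$

where $0<r\le1$ and $T\le\omega_0$. Then

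$$k\ge\frac{\pi r}{2}\,\frac{\omega_0/T}{1+\ln(\omega_0/T)}.\tag{10}$$

*Proof.* Inequality (6) with $k=2$ would force $A=0$, so $k>2$. In (6), let $N\to\infty$, divide by $s^2$, and let $l\to0$. Use $\coth y\le1+1/y$, together with

$$\int_{2/k}^1\frac{dl}{s}=\frac2\pi\ln\cot\frac{\pi}{2k}\le\frac2\pi\ln\frac{2k}\pi,\qquad\int_{2/k}^1\frac{dl}{s^2}=\frac2\pi\cot\frac\pi k\le\frac{2k}{\pi^2}.$$

With $x=k/\pi b$, the result is $r\le x\,[\ln(2bx)+x]$. If $x\le1$, this gives $x\ge r/(1+\ln2b)$. If $x>1$, the same bound holds trivially. ∎

For $r=1$ and $T=\omega_0/100$, the depth exceeds 28. The usual criterion [10,11] certifies a depth proportional to $A$, which in (9) never exceeds $\kappa$ at any temperature.

The power of $T$ in (10) is the best that (3) and (7) can give from this scan. To show this, we construct closed flows on at most $6p$ sites, with $p=\lceil b\coth b\rceil$, for which $V(l)$ equals the function $A(l)$ in (9).

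A hexagon contributes a single spike to one of the $F_\pm$. It therefore suffices to write $\tanh(bs)/s$ as a positive combination of functions $|\hat F|^2$, where each $F$ is a sum of at most $p$ unit spikes. Repeated spikes are placed on disjoint hexagons at the same height. With $\gamma_n=(n+\frac12)\pi/b$, partial fractions give

$$\frac{\tanh bs}{s}=\tanh b+\sum_{n\ge0}\frac{(2/b)(1-s^2)}{(1+\gamma_n^2)(s^2+\gamma_n^2)}.$$

Here $4(1-s^2)=|1+e^{i\pi l}|^2$, and $s^2+\gamma_n^2\propto|1-\zeta_ne^{i\pi l}|^2$ with $0<\zeta_n<1$. Each summand is thus $|\hat F_n|^2$ with $F_n\ge0$. Setting $l=0$ gives $\sum_n\|F_n\|_1^2=b-\tanh b$.

Following Maurey's sampling method [22], draw $p$ spikes independently from the distribution $F_n/\|F_n\|_1$. The mean squared Fourier transform of their sum is

$$p+p(p-1)\,|\hat F_n|^2/\|F_n\|_1^2.$$

Weight this by $\|F_n\|_1^2/[p(p-1)]$ and sum over $n$. The result is the series above plus the constant $(b-\tanh b)/(p-1)$, which is at most $\tanh b$. Single hexagons supply the remaining constant. So this method cannot certify a depth above about $3\omega_0/T$ at low $T$, and only a logarithm separates that limit from (10).

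In a real material, virtual monopoles keep $1+3c$ positive, and the last term of (6) limits the certified depth. The spatial range of entanglement can still be bounded without the ice rule, in the spirit of the quantum coherence length of [23].

Suppose that spins farther apart than $R$ are uncorrelated in every $\rho_\lambda$. This covers mixtures of products of tetrahedron singlets, and mixtures of states prepared by local circuits of bounded depth. Then $V(l)$ is a cosine polynomial of degree at most $2R/a_0$. By (3), any function $J$ between $A$ and $I$ satisfies

$$\Big|\int_0^1J(l)\cos(\pi ml)\,dl\Big|\le\int_0^1(I-A)\,dl\qquad\text{for integers }m>2R/a_0.\tag{11}$$

For the spectrum (9), take $J=\kappa s$. The left side is then $2\kappa/[\pi(4m^2-1)]$. Since $s\ge l$, the right side is at most

$$\kappa\int_0^\infty\frac{2l\,dl}{\sinh 2bl}=\frac{\kappa\pi^2}{8b^2}.$$

It follows that

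$$R>\frac{a_0}{2}\Big(\frac{\omega_0}{\pi^{3/2}T}-1\Big).\tag{12}$$

Adding the same analytic periodic background to $A$ and $I$ changes the left side of (11) only by a term exponentially small in $m$. The $1/T$ growth of $R$ therefore survives such a background.

Finally we return to Tb₂Ti₂O₇. In [7], the inelastic scattering at $Q=0.8$ Å⁻¹ and $T=0.1$ K was fitted by $\chi''(E)/(1-e^{-E/T})$, with

$$\chi''(E)=C\sum_\pm\frac{\Gamma E}{(E\pm\Delta)^2+\Gamma^2},\qquad\Delta\approx2\Gamma.$$

The energy scales quoted there put $\Delta$ between 0.5 and 0.8 K. We take $\Delta=2\Gamma$ and $0.25\ {\rm K}\le\Gamma\le0.4$ K, so the measured window of 0.5 meV extends beyond $14\Gamma$.

For $E\ge0$ we have $\chi''/E\le6C/5\Gamma$. The inelastic intensity $I_{\rm in}$ therefore obeys

$$I_{\rm in}-A=\int_0^\infty\frac{2\chi''\,dE}{\sinh(E/T)}\le\frac{3\pi^2CT^2}{5\Gamma}<0.95\,C\Gamma,$$

$$I_{\rm in}\ge\int_0^{14\Gamma}\chi''dE=C\Gamma\Big[\tfrac12\ln\tfrac{145\cdot257}{25}+2(\arctan12+2\arctan2-\arctan16)\Big]>8\,C\Gamma.$$

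Hence $A/I_{\rm in}>0.88$. Weight at higher energies only raises this ratio.

The elastic line carries at most about 30% of the measured weight [7]. If all of it is magnetic, then $A/I>0.6$. If one fifth of it is magnetic, as suggested in [7], then $A/I>0.8$.

By Theorem 1, the state at 0.1 K is entangled if the total magnetic intensity at any wave vector, corrected for the form factor, falls below 60% of its value at 0.8 Å⁻¹. With the second assignment of the elastic line, a fall below 80% suffices. If the local spectrum of the ground doublet also has $\varphi\ge0.8$, then by (5) $c<-0.07$ proves entanglement and $c<-0.2$ proves a depth of at least three.

These thresholds are only as reliable as the published fit. We have not evaluated the integrated intensities needed for the other side of the comparison.

## 4. Conclusion

Without further assumptions, a finite set of powder scans implies entanglement exactly when the asymmetry at one wave vector exceeds the integrated intensity at another. This turns the many-body interpretation of Tb₂Ti₂O₇ into a quantitative test that needs no absolute normalization. On the Ising pyrochlore lattice, the ice rule converts the same two quantities into bounds on cluster size. A photon spectrum forces an entanglement depth of at least order $1/[T\ln(1/T)]$ and an entanglement range of at least order $1/T$. Whether Tb₂Ti₂O₇ violates (4), and whether the logarithm in (10) can be removed, remain open.
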